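\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Jv}{\mathcal{J}_{\mathbf{v}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

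\begin{document}

\title[Classifying hereditarily antisymmetric algebras]
{Classification theorems for hereditarily antisymmetric operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We strengthen Weaver's structure theorem for hereditarily antisymmetric
matrix algebras to a complete classification, which remains valid in any
dimension for algebras with enough finite rank projections. We also determine
the countable order types for which triangular algebras retain their block
structure. On a separable space, every proper transitive dual algebra is
similar to a hereditarily antisymmetric one, and for algebras with countably
many invariant subspaces there is just one obstruction to such a similarity.
\end{abstract}

\maketitle

A {\it dual operator algebra} is a weak* closed subalgebra of $B(\Hc)$, for a
complex Hilbert space $\Hc$. It is {\it antisymmetric} if its self-adjoint
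elements are all scalars, and {\it hereditarily antisymmetric} if this
remains true of the weak* closure of its compression to each semi-invariant
subspace. The second notion is due to Weaver \cite{W}, who proposed it as a
quantum version of a partial order. His main theorem
\cite[Theorem 5.9]{W} places every hereditarily antisymmetric subalgebra of
$M_n$ inside an algebra $\Jv$ of ``Jordanesque'' matrices. These are block
diagonal, with upper triangular blocks of constant diagonal, relative to a
``suitably nonorthogonal'' basis $\vb$.

That theorem has two limitations. First, its converse fails
\cite[Example 5.7]{W}, so it identifies only the maximal algebras. Second, it
is finite dimensional. In infinite dimensions Weaver obtains a triangular form,
provided the transitive algebra problem has a positive solution
\cite[Corollary 8.3]{W}. Recent preprints give negative solutions to that
problem \cite{O} and to the invariant subspace problem \cite{C,B}. Indeed, an
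operator with no nontrivial invariant subspace generates a commutative
transitive dual algebra. This has no nontrivial idempotents, so it is
hereditarily antisymmetric, and it has no triangular form.

We will see that the block decomposition does not depend on having a triangular
form. In any hereditarily antisymmetric dual algebra the finite rank
projections are central and cut out Jordanesque blocks. Moreover, as soon as
there are two blocks, the algebra must contain a full Jordan cell in each
(Theorem \ref{structure}). This is the condition missing from Weaver's theorem.
Adding it gives our main result, Theorem \ref{main}, which classifies the
hereditarily antisymmetric algebras with enough finite rank projections. In
particular, a subalgebra of $M_n$ is hereditarily antisymmetric exactly when
either each of its elements has a single eigenvalue, or it lies in one of
Weaver's algebras $\Jv$ and contains a cyclic matrix (Corollary
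\ref{matrices}).

One would like all projections to be central, whatever their rank. For algebras
which are upper triangular with respect to an orthonormal basis indexed by a
countable ordered set $X$, this is guaranteed if and only if $X$ contains no
configuration $a_0<a_1<\cdots<b_1<b_0$ (Theorem \ref{order}).

For algebras which may have no finite rank operators at all, we work up to
similarity on a separable space. We prove that every transitive dual algebra
other than $B(\Hc)$ is similar to a hereditarily antisymmetric one (Theorem
\ref{transitive}). The closest earlier work here is that of Jia and Ji
\cite{JJ}, whose lemmas we use. More generally, a dual algebra with countably
many invariant subspaces is similar to a hereditarily antisymmetric one if and
only if no subquotient contains all the projections onto some nontrivial
subspace (Theorem \ref{similarity}). We give examples to show that this
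criterion is false without countability or without separability. We do not
obtain a classification of arbitrary dual algebras.

All dual algebras below are unital. Nothing is lost by this, since adjoining
the identity does not affect antisymmetry \cite[Proposition 3.2]{W}. Subspaces
and spans are closed. As in \cite{W}, a {\it projection} is a bounded
idempotent, not necessarily self-adjoint. We write $x\otimes y$ for the
operator $z\mapsto\langle z,y\rangle x$. The counterexample of \cite{O} is used
only in Corollary \ref{universal} and Example \ref{nonsep}.

\section{Basic facts}

Let $\Nc\subseteq\Mc$ be invariant subspaces of a dual algebra $\Ac$. Each
element of $\Ac$ induces an operator on $\Mc/\Nc\cong\Mc\ominus\Nc$. The weak*
closure $\Ac_{\Mc/\Nc}$ of the set of these operators is a {\it subquotient}
of $\Ac$; when $\Nc=\{0\}$ we write $\Ac_\Mc$. Hereditary antisymmetry means
that all subquotients are antisymmetric. The invariant subspaces of
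$\Ac_{\Mc/\Nc}$ are the spaces $\Fc/\Nc$ with $\Fc$ invariant for $\Ac$ and
$\Nc\subseteq\Fc\subseteq\Mc$, and its subquotients are subquotients of $\Ac$
\cite[Proposition 7.2]{W}. So hereditary antisymmetry passes to subquotients.
It also passes to $\Ac^*$, whose subquotients are the adjoints of those of
$\Ac$.

We need two more facts from \cite{W}. A dual algebra is antisymmetric if and
only if it contains no nontrivial orthogonal projection
\cite[Proposition 3.1]{W}. Also, let $\Tc_n$ denote the algebra of upper
triangular $n\times n$ matrices with constant diagonal. For a subalgebra of
$M_n$ it is equivalent to contain no nontrivial projection, to consist of
matrices with a single eigenvalue, or to lie in $\Tc_n$ relative to some basis.
All such algebras are hereditarily antisymmetric
\cite[Theorem 4.3 and Corollary 4.4]{W}.

It is convenient to treat a similarity as a change of inner product. For a
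positive invertible $G$, put $\langle u,w\rangle_G=\langle Gu,w\rangle$. An
operator $A$ is {\it $G$-self-adjoint} if $GA=A^*G$. If $S$ is invertible and
$S^*GS=I$, then $\Ac$ is (hereditarily) antisymmetric for
$\langle\cdot,\cdot\rangle_G$ exactly when $S^{-1}\Ac S$ is (hereditarily)
antisymmetric for the original inner product.

Write the compression of $G$ to $\Mc=\Nc\oplus(\Mc\ominus\Nc)$ as a matrix
$(G_{ij})$. Minimizing the $G$-norm over a coset of $\Nc$ shows that the
induced inner product on $\Mc/\Nc\cong\Mc\ominus\Nc$ is given by
\begin{equation}\label{schur}
G_{\Mc/\Nc}=G_{22}-G_{21}G_{11}^{-1}G_{12}.
\end{equation}
In particular, if $t>0$ and $c_1$, $c_2$ are the components of a vector $c$ in
$\Nc$ and $\Mc\ominus\Nc$, then
\begin{equation}\label{rankone}
(I+t\,c\otimes c)_{\Mc/\Nc}=I+\frac{t}{1+t\|c_1\|^2}\,c_2\otimes c_2.
\end{equation}

\section{Structure analysis}

In this section the dimension of $\Hc$ is arbitrary.

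\begin{theo}\label{central}
Every finite rank projection in a hereditarily antisymmetric dual algebra is
central.
\end{theo}

\begin{proof}
We show by induction on $r$, for all such algebras $\Ac$ at once, that the
range of a projection $P\in\Ac$ of rank $r$ is invariant. Applying this to
$P^*\in\Ac^*$ shows that the kernel is invariant too, so that $P$ is central.

Suppose $r=1$. Write $P=x\otimes y$, let $\Mc=\overline{\Ac x}$, and let $y_0$
be the component of $y$ in $\Mc$. It is nonzero because $\langle x,y\rangle=1$.
Since $AP=(Ax)\otimes y$, the algebra $\Ac_\Mc$ contains $z\otimes y_0$ for
every $z\in\Mc$. The self-adjoint operator $y_0\otimes y_0$ must then be a
scalar, so $\Mc=\mathbb{C}x$.

Now let $r>1$ and $\Ec=\ran P$. The algebra $P\Ac P\subseteq\Ac$, acting on
$\Ec$, is not all of $B(\Ec)$, for otherwise it would contain a rank one
projection whose range is not invariant. By Burnside's theorem it has an
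invariant subspace $\{0\}\neq\Ec_0\subsetneq\Ec$. The subspace
$\Mc=\spn\Ac\Ec_0$ is invariant for $\Ac$ and satisfies $P\Mc=\Ec_0$. The
induction hypothesis for $\Ac_\Mc$ shows that $\Ec_0$ is invariant for $\Ac$.
The induction hypothesis for $\Ac_{\Hc/\Ec_0}$ then shows that $\Ec/\Ec_0$ is
invariant, and hence so is $\Ec$.
\end{proof}

The next definition extends Definitions 5.4 and 5.5 of \cite{W}.

\begin{defi}
A {\it block system} $\vb$ consists of a family $(P_j)_{j\in J}$ of nonzero
finite rank projections with $P_jP_k=0$ for $j\neq k$, together with an ordered
basis $(v^j_1,\ldots,v^j_{n_j})$ of each {\it block} $\Hc_j=\ran P_j$. It is a
{\it block basis} if $x\in\spn\{P_jx:j\in J\}$ for every $x\in\Hc$.

Let $\Jv$ be the dual algebra of all operators which commute with every $P_j$
and whose matrix on each $\Hc_j$ belongs to $\Tc_{n_j}$. The $j$th {\it Jordan
cell} $N_j\in\Jv$ vanishes on $\ker P_j$ and on $v^j_1$, and takes $v^j_i$ to
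$v^j_{i-1}$ for $i>1$.

For $m=(m_j)$ with $0\leq m_j\leq n_j$, put
$\Mc_m=\spn\{v^j_i:j\in J,\ i\leq m_j\}$. Call $\vb$ {\it suitably
nonorthogonal} if, for every $m$ and all $j\neq k$ with $m_j<n_j$ and
$m_k<n_k$, the images of $v^j_{m_j+1}$ and $v^k_{m_k+1}$ in $\Hc/\Mc_m$ are not
orthogonal.
\end{defi}

Any Schauder basis, cut into consecutive finite blocks, is a block basis. Both
$\Jv$ and suitable nonorthogonality depend on the vectors $v^j_i$ only through
the flags formed by the subspaces $\spn\{v^j_1,\ldots,v^j_i\}$. So it makes no
difference to them whether each block is orthonormalized, as it is in \cite{W}.

\begin{exam}\label{exist}
Cut a finite or countable orthonormal basis into finite blocks of any sizes,
and let $c$ be a vector with no zero coordinate. By \eqref{rankone}, this block
basis is suitably nonorthogonal for the inner product given by $I+c\otimes c$.
\end{exam}

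\begin{theo}\label{structure}
Let $\Ac\subseteq B(\Hc)$ be any hereditarily antisymmetric dual algebra. There
is a suitably nonorthogonal block system $\vb$, possibly empty, such that
\begin{itemize}
\item[(i)] the finite rank projections in $\Ac$ are the finite sums of distinct
$P_j$;
\item[(ii)] $\Ac\subseteq\Jv$;
\item[(iii)] if there is more than one block, then $N_j\in\Ac$ for every $j$.
\end{itemize}
\end{theo}

\begin{proof}
Let $(P_j)$ list the minimal nonzero finite rank projections in $\Ac$. Since
all finite rank projections in $\Ac$ are central, we have $P_jP_k=0$ for
$j\neq k$, and (i) holds. By minimality, the only projections in
$\Ac P_j\subseteq\Ac$ are $0$ and $P_j$. So $\Hc_j$ has a basis for which the
restriction of $\Ac$ lies in $\Tc_{n_j}$. This gives (ii).

Given $m$, $j$, $k$ as in the definition of suitable nonorthogonality, both
$\Mc_m$ and $\Mc_m+\mathbb{C}v^j_{m_j+1}+\mathbb{C}v^k_{m_k+1}$ are invariant.
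The images of the two added vectors form a basis of the quotient, and $P_j$
fixes the first and annihilates the second. If they were orthogonal, $P_j$
would induce a nontrivial orthogonal projection. So $\vb$ is suitably
nonorthogonal.

For (iii), fix $j$. We may assume $n_j>1$, as otherwise $N_j=0$. Choose
$k\neq j$ and put $w=v^k_1$, a common eigenvector for $\Ac$. Write
$\Ac P_j=\mathbb{C}P_j+\Rc$, where $\Rc$ consists of the elements of $\Ac P_j$
which are strictly upper triangular on $\Hc_j$. The invariant subspaces
$\Lc_0=\Hc_j$, $\Lc_{i+1}=\spn\Rc\Lc_i$ decrease to $\{0\}$.

Suppose $\dim(\Lc_i/\Lc_{i+1})\geq2$ for some $i$. Then there is a nonzero
$u\in\Lc_i\ominus\Lc_{i+1}$ orthogonal to $w$. As $\Ac$ acts by scalars on
$\Lc_i/\Lc_{i+1}$, the subspace $\Mc=\Lc_{i+1}+\mathbb{C}u+\mathbb{C}w$ is
invariant. The images of $u$ and $w$ are an orthogonal basis of
$\Mc/\Lc_{i+1}$, and again $P_j$ induces a nontrivial orthogonal projection.
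This is impossible.

So the dimension drops by at most one at each step, and some product
$R_1\cdots R_{n_j-1}$ of elements of $\Rc$ is nonzero. The only entry of this
matrix which can be nonzero is $\prod_i(R_i)_{i,i+1}$. Hence none of the linear
functionals $R\mapsto R_{i,i+1}$ vanishes identically on $\Rc$, and there is a
single $R\in\Rc$ at which all of them are nonzero. Replace $v^j_i$ by
$R^{n_j-i}v^j_{n_j}$. This leaves the flag unchanged and makes $N_j=R$.
\end{proof}

In finite dimensions, the theorem without (iii) is \cite[Theorem 5.9]{W}. With
(iii) it has a converse. Call a dual algebra $\Ac$ {\it discrete} if every
$x\in\Hc$ lies in the span of the vectors $Px$, where $P$ runs over the finite
rank projections in $\Ac$. This is automatic when $\dim\Hc<\infty$.

\begin{theo}\label{main}
A discrete dual algebra $\Ac\subseteq B(\Hc)$ is hereditarily antisymmetric if
and only if one of the following holds:
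\begin{itemize}
\item[(a)] $\dim\Hc=n<\infty$ and $\Ac\subseteq\Tc_n$ relative to some basis;
\item[(b)] there is a suitably nonorthogonal block basis $\vb$, with at least
two blocks, such that $\{P_j,N_j:j\in J\}\subseteq\Ac\subseteq\Jv$.
\end{itemize}
In case {\rm (b)} the invariant subspaces of $\Ac$ are exactly the subspaces
$\Mc_m$.
\end{theo}

\begin{proof}
If $\Ac$ is hereditarily antisymmetric, discreteness makes the system of
Theorem \ref{structure} a block basis. We get (a) if it has one block and (b)
otherwise. We already know that (a) implies hereditary antisymmetry.

Assume (b). Each $\Mc_m$ is invariant. Conversely, if $\Mc$ is invariant then
it contains every $P_j\Mc$, and it is the span of these subspaces because $\vb$
is a block basis. Being invariant for $N_j$, the subspace $P_j\Mc$ has the form
$\spn\{v^j_i:i\leq m_j\}$. So $\Mc=\Mc_m$.

Now let $Q$ be an orthogonal projection in the subquotient on $\Mc_s/\Mc_r$.
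For each $j$ with $r_j<s_j$, the images of $v^j_{r_j+1},\ldots,v^j_{s_j}$ form
a basis of a subspace $\Ec_j$, and these subspaces span $\Mc_s/\Mc_r$. Every
operator induced by $\Ac$ preserves $\Ec_j$ and is upper triangular there with
constant diagonal. This persists under weak* limits, so $Q$ restricts to $0$ or
$I$ on each $\Ec_j$. If it were $I$ on $\Ec_j$ and $0$ on $\Ec_k$, then the
images of $v^j_{r_j+1}$ and $v^k_{r_k+1}$ would be orthogonal, contrary to
hypothesis. Thus $Q$ is $0$ or $I$.
\end{proof}

Recall that a matrix is {\it cyclic} if it has a cyclic vector, or
equivalently, if all of its eigenspaces are one-dimensional.

\begin{coro}\label{matrices}
Let $\Ac\subseteq M_n$ be a unital algebra. If each element of $\Ac$ has a
single eigenvalue, then $\Ac$ is hereditarily antisymmetric. Otherwise:
\begin{itemize}
\item[(i)] $\Ac$ is hereditarily antisymmetric if and only if it contains a
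cyclic matrix and lies in $\Jv$ for some suitably nonorthogonal block basis
$\vb$;
\item[(ii)] $\Ac$ is similar to a hereditarily antisymmetric algebra if and
only if it contains a cyclic matrix and all of its projections are central.
\end{itemize}
\end{coro}

\begin{proof}
In case (b) of Theorem \ref{main}, with $J=\{1,\ldots,k\}$, the matrix
$\sum_j(jP_j+N_j)$ is cyclic. Conversely, let $T\in\Ac\subseteq\Jv$ be cyclic.
Its diagonal values $\lambda_j$ on the blocks are distinct, so each $P_j$ is a
polynomial in $T$. Also $(T-\lambda_j)P_j$ has rank $n_j-1$, so its
superdiagonal entries on $\Hc_j$ are nonzero. It therefore becomes $N_j$ after
a change of basis preserving the flag. This proves (i).

Necessity in (ii) follows from (i) and Theorem \ref{central}. If all
projections in $\Ac$ are central, the first paragraph of the proof of Theorem
\ref{structure} gives a block basis with $\Ac\subseteq\Jv$. By Example
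\ref{exist} it is suitably nonorthogonal for some inner product, and (i)
applies.
\end{proof}

\begin{coro}\label{maximal}
A discrete algebra is maximal among hereditarily antisymmetric dual algebras if
and only if it equals $\Jv$ for a suitably nonorthogonal block basis $\vb$.
Each algebra in case {\rm (b)} of Theorem \ref{main} lies in exactly one
maximal algebra.
\end{coro}

\begin{proof}
By Theorem \ref{main}, it is enough to show that a hereditarily antisymmetric
dual algebra $\Bc$ containing all $P_j$ and $N_j$ lies in $\Jv$. By Theorem
\ref{central}, $P_j$ is central in $\Bc$, and any projection in $\Bc P_j$
commutes with $N_j$ and so is $0$ or $P_j$. Thus the restriction of $\Bc$ to
$\Hc_j$ is upper triangular with constant diagonal for some flag. This must be
the unique flag preserved by $N_j$.
\end{proof}

Weaver proved maximality in finite dimensions and for the diagonal algebra of a
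Riesz basis \cite[Corollary 5.10 and Theorem 7.18]{W}. Corollary \ref{maximal}
covers, among others, all Schauder bases.

\section{Triangular algebras}

Does Theorem \ref{central} hold for projections of infinite rank? We answer
this for algebras which are already triangular. For a totally ordered set $X$,
let $\Uc_X$ be the algebra of operators $A$ on $l^2(X)$ with
$\langle Ae_y,e_x\rangle=0$ whenever $y<x$, and let $\Tc_X$ be the subalgebra
with constant diagonal. Taking the diagonal is multiplicative on $\Uc_X$. The
invariant subspaces of $\Tc_X$ are the spaces $l^2(L)$ with $L$ an initial
segment, as one sees by applying the operators $e_x\otimes e_y$ with $x<y$.

\begin{lemma}\label{extend}
Let $P$ be a projection in a hereditarily antisymmetric dual algebra $\Ac$, and
let $\Nc$ be invariant. Suppose either that $\Nc$ has finite codimension and
$P$ induces a central element of $\Ac_\Nc$, or that $\Nc$ has finite dimension
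and $P$ induces a central element of $\Ac_{\Hc/\Nc}$. Then $P$ is central.
\end{lemma}

\begin{proof}
In the first case $P\Nc=\Nc\cap\ran P$ is invariant. On $\Hc/P\Nc$ the operator
$P$ induces a finite rank projection, with range $P\Hc/P\Nc$. By Theorem
\ref{central}, $P\Hc$ is invariant. The same argument applies to $I-P$. The
second case follows by taking adjoints.
\end{proof}

The next lemma is an explicit instance of the triangular factorization of
Gohberg and Krein \cite{GK}.

\begin{lemma}\label{factor}
Let $c\in l^2(X)$ be real, let $t>0$, and let $G=I+t\,c\otimes c$. There is an
invertible $S$ with $S,S^{-1}\in\Uc_X$ and $S^*GS=I$. Consequently every
$G$-self-adjoint element of $\Tc_X$ is a scalar.
\end{lemma}

\begin{proof}
Let $c_{<y}$ be the restriction of $c$ to $\{x:x<y\}$, and define
$$S_0e_y=e_y-\frac{tc_y}{1+t\|c_{<y}\|^2}\,c_{<y}.$$
Then $S_0\in\Uc_X$ and $S_0-I$ is Hilbert--Schmidt. The $x$ coordinate of
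$GS_0e_y$ is $0$ for $x<y$, and it is $d_y=1+tc_y^2/(1+t\|c_{<y}\|^2)$ for
$x=y$. So $S_0^*GS_0$ is the invertible diagonal operator $D$ with entries
$d_y$. Thus $S_0$ is injective, and by the Fredholm alternative it maps
$l^2(L)$ onto itself for every initial segment $L$, including $X$. Take
$S=S_0D^{-1/2}$.

If $A\in\Tc_X$ is $G$-self-adjoint, then $S^{-1}AS$ is a self-adjoint element
of $\Tc_X$, hence a scalar.
\end{proof}

\begin{theo}\label{order}
Let $X$ be a countable totally ordered set. The following are equivalent:
\begin{itemize}
\item[(i)] in every hereditarily antisymmetric dual algebra contained in
$\Uc_X$, all projections are central;
\item[(ii)] $X$ contains no pair of infinite sequences with
$a_0<a_1<\cdots<b_1<b_0$.
\end{itemize}
The implication {\rm (ii)} $\Rightarrow$ {\rm (i)} also holds for uncountable
$X$.
\end{theo}

\begin{proof}
(ii) $\Rightarrow$ (i): Let $P$ be a noncentral projection in a hereditarily
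antisymmetric $\Ac\subseteq\Uc_X$. Every interval $Y\subseteq X$ gives a
subquotient on $l^2(Y)$. Call $Y$ {\it bad} if $P$ is not central there, that
is, if some $PA-AP$ with $A\in\Ac$ has a nonzero entry in $Y\times Y$. Then $X$
is bad, and every bad interval contains a bad closed interval $[a,b]$. Two
applications of Lemma \ref{extend} show that $[a,b)$ and then $(a,b)$ are bad.
Repeating this inside $(a,b)$, and so on, produces the forbidden sequences.

(i) $\Rightarrow$ (ii): Suppose the sequences exist. Put $X_1=\{a_i\}$,
$X_2=\{b_i\}$, and $X_3=X\setminus(X_1\cup X_2)$. Identify $l^2(X_1)$ and
$l^2(X_2)$ with $l^2(\{0,1,\ldots\})$ by means of the indices, and let
$We_i=2^{-i}e_{i+1}$. By a theorem of Donoghue \cite{D}, the nonzero invariant
subspaces of $W$ are exactly the tails $\spn\{e_i:i\geq n\}$. Let $\Ac$ be the
dual algebra of all operators on $l^2(X_1)\oplus l^2(X_2)\oplus l^2(X_3)$ of
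the form
\begin{equation}\label{form}
\begin{bmatrix}A_1&C&0\\0&A_2&0\\0&0&A_3\end{bmatrix}
\end{equation}
with $W^*A_1=A_1W^*$, $WA_2=A_2W$, $W^*C=CW$, and $A_3\in\Tc_{X_3}$.

An operator commuting with $W$ preserves the tails, which are the closures of
the ranges of the powers of $W$. Comparing $(i+1,i)$ entries then shows that
its diagonal is constant. Hence $A_1\in\Tc_{X_1}$ and $A_2\in\Tc_{X_2}$, and so
$\Ac\subseteq\Uc_X$. The condition on $C$ reads
\begin{equation}\label{hankel}
2^{-i}C_{i+1,j}=2^{-j}C_{i,j+1}\qquad(i,j\geq0).
\end{equation}
For each $k$ it has the solution with $C_{ij}=2^{\binom i2+\binom j2}$ when
$i+j=k$ and $C_{ij}=0$ otherwise. In particular, the coordinate projection onto
$l^2(X_1)$ is a noncentral element of $\Ac$.

Since $\Ac$ contains all three coordinate projections, Donoghue's theorem shows
that each invariant subspace is $l^2(L)$ for a set $L$ which meets every $X_p$
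in an initial segment of $X_p$. If $L$ meets $X_2$, the solutions just listed
force $X_1\subseteq L$.

Choose $c\in l^2(X)$ with positive coordinates and $c_{a_i}=c_{b_i}=2^{-i}$,
and put $G=I+c\otimes c$. We claim that $\Ac$ is hereditarily antisymmetric for
$G$. Given this, $S^{-1}\Ac S$ violates (i), where $S$ comes from Lemma
\ref{factor}.

A subquotient acts on $l^2(Y)$, where $Y$ is a difference of two sets $L$ as
above. By \eqref{rankone} its inner product is given by
$G'=I+t\,c_Y\otimes c_Y$, where $t>0$ and $c_Y$ is the restriction of $c$. Let
$A$ be a $G'$-self-adjoint element of this subquotient, and put
$Y_p=Y\cap X_p$. Then $A$ has the form \eqref{form} with $A_p\in\Tc_{Y_p}$.
The $A_p$ are the operators which $A$ induces on $l^2(Y_1)$,
$l^2(Y_1\cup Y_2)/l^2(Y_1)$, and $l^2(Y_3)$, so they are self-adjoint for the
induced inner products. By \eqref{rankone} and Lemma \ref{factor},
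$A_p=\alpha_pI$ with $\alpha_p$ real.

Suppose $Y_1$ and $Y_2$ are both nonempty. Then $Y$ contains $a_i$ and $b_i$
for all large $i$, so the corner $C$ of $A$ satisfies \eqref{hankel} for all
large $i$ and $j$. The $(1,2)$ entry of $G'A=A^*G'$ gives
$$C=(\alpha_1-\alpha_2)(G'_{11})^{-1}G'_{12}
=\gamma\,c_{Y_1}\otimes c_{Y_2},\qquad
\gamma=\frac{t(\alpha_1-\alpha_2)}{1+t\|c_{Y_1}\|^2}.$$
Thus $C_{ij}=\gamma2^{-i-j}$, and \eqref{hankel} with $i\neq j$ forces
$\gamma=0$. So in every case $A$ is scalar on $l^2(Y_1\cup Y_2)$. It is also
scalar on $l^2(Y_3)$. If both subspaces are nonzero then they are not
$G'$-orthogonal, so the two scalars agree. This proves the claim.
\end{proof}

For example, (i) holds for $\mathbb{Z}$ and for all well-ordered sets and their
reverses.

\section{Transitive algebras}

An algebra is {\it transitive} if it has no nontrivial invariant subspace. For
such algebras antisymmetry and hereditary antisymmetry coincide. Let $\Gc(\Hc)$
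be the set of positive invertible $G$ with $G-I$ compact, in the norm topology.
It is a translate of an open set in the real Banach space of compact
self-adjoint operators, so it is a Baire space.

The first two lemmas are, with small changes, Lemmas 2.1--2.3 of Jia and Ji
\cite{JJ}. Inequality \eqref{lom} goes back to Lomonosov \cite{L}; for the
fixed point method of proving it, see also \cite{LS}. We give the proofs in
order to be self-contained.

\begin{lemma}\label{closed}
Let $\Ac\neq B(\Hc)$ be a transitive dual algebra. Then $\Ac$ contains no
nonzero finite rank operator. Moreover, there is a closed injective operator
$T$ from a dense domain $\Dc\subseteq\Hc$ to a Hilbert space, with
$\Ac\Dc\subseteq\Dc$, such that the form $q(u,w)=\langle Tu,Tw\rangle$
satisfies
\begin{equation}\label{symm}
q(Au,w)=q(u,Aw)\qquad(u,w\in\Dc)
\end{equation}
whenever $A\in\Ac$ and $A-A^*$ is compact.
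\end{lemma}

\begin{proof}
Suppose $0\neq F\in\Ac$ has finite rank. Burnside's theorem, applied to $F\Ac$
acting on $\ran F$, gives an operator $FAF$ of rank one. Since $\Ac$ and
$\Ac^*$ are transitive, $\Ac$ then contains all rank one operators and equals
$B(\Hc)$. This proves the first assertion.

Next we find nonzero vectors $x$ and $y$ with
\begin{equation}\label{lom}
|\langle Ax,y\rangle|\leq\|A\|_e\qquad(A\in\Ac),
\end{equation}
where $\|\cdot\|_e$ is the essential norm. If there are none, then by the
Hahn--Banach theorem $\{Ax:A\in\Ac,\ \|A\|_e<1/8\}$ is dense for every
$x\neq0$. Let $\Delta$ be the closed ball of radius $1$ about a vector $x_0$ of
norm $2$. For $x\in\Delta$ choose $A_x\in\Ac$ and a compact $K_x$ with
$\|A_x-K_x\|<1/8$ and $\|A_xx-x_0\|<1/4$. Then $A_x$ maps the relatively weakly
open set $\{z\in\Delta:\|K_x(z-x)\|<1/4\}$ into $\Delta$. Finitely many of
these sets cover $\Delta$; let $(f_i)$ be a subordinate weakly continuous
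partition of unity. By the Schauder--Tychonoff theorem, the map
$z\mapsto\sum f_i(z)A_{x_i}z$ has a fixed point in $\Delta$. So some $A\in\Ac$
with $\|A\|_e<1/8$ has $1$ as an eigenvalue. The spectrum of $A$ in
$\{|\lambda|>1/8\}$ consists of isolated points with finite rank Riesz
projections, and by Runge's theorem these projections belong to $\Ac$. This
contradicts the first assertion.

By \eqref{lom} and the Hahn--Banach theorem, $\langle Ax,y\rangle$ is given on
$\Ac$ by a bounded functional on the Calkin algebra. So
$\langle Ax,y\rangle=\langle\rho(A)\xi,\eta\rangle$ for $A\in\Ac$, where $\rho$
is a $*$-representation of $B(\Hc)$ on a Hilbert space $\Lc$ which annihilates
the compact operators. Let $\Gamma\subseteq\Hc\oplus\Lc$ be the closure of
$\{(Ax,\rho(A)\xi):A\in\Ac\}$. It is invariant for each $A\oplus\rho(A)$ and
orthogonal to $(y,-\eta)$. Let $R$ be the orthogonal projection of $\Lc$ onto
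$\{l:(0,l)\in\Gamma\}^\perp$. Then
$$\{(u,Rl):(u,l)\in\Gamma\}=\Gamma\cap(\Hc\oplus R\Lc)$$
is the graph of a closed operator $T$. Its domain $\Dc$ contains the dense set
$\Ac x$, satisfies $\Ac\Dc\subseteq\Dc$, and $TAu=R\rho(A)RTu$ for $u\in\Dc$.
The kernel of $T$ is closed, invariant, and orthogonal to $y$, so it is zero.
If $A-A^*$ is compact then $R\rho(A)R$ is self-adjoint, which gives
\eqref{symm}.
\end{proof}

Now assume $\Hc$ is separable. Say that $G\in\Gc(\Hc)$ is {\it adapted} to $q$
if $\Hc$ has a $G$-orthonormal basis $(v_i)$ in $\Dc$, and there are distinct
positive numbers $\lambda_i$, such that
$$q(u,v_i)=\lambda_i\langle u,v_i\rangle_G\qquad(u\in\Dc).$$

\begin{lemma}\label{adapted}
The adapted operators are dense in $\Gc(\Hc)$. If $G$ is adapted, then every
$G$-self-adjoint element of $\Ac$ is diagonal for the basis $(v_i)$.
\end{lemma}

\begin{proof}
The family of inner products given by $\Gc(\Hc)$, and its topology, do not
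change if we take one of them as the reference inner product. So it suffices to
approximate $I$. Let $0<\epsilon<1$. Since $T^*T$ is injective, $\Hc$ is the
sum of its spectral subspaces $\Ec_n$ for the intervals $[2^n,2^{n+1})$,
$n\in\mathbb{Z}$. The restriction $Z_n$ of $T^*T$ to $\Ec_n$ is bounded and
invertible. By the Weyl--von Neumann theorem there are compact self-adjoint
operators $C_n$ on $\Ec_n$ such that $Z_n^{-1}+C_n$ has an orthonormal basis of
eigenvectors and $K_n=Z_n^{1/2}C_nZ_n^{1/2}$ has norm less than
$\epsilon2^{-|n|}$. After further small compact diagonal perturbations, all the
eigenvalues, over all $n$, are simple and distinct.

Put $G=I+\bigoplus K_n\in\Gc(\Hc)$, so that $\|G-I\|\leq\epsilon$ and
$G=Z_n^{1/2}(Z_n^{-1}+C_n)Z_n^{1/2}$ on $\Ec_n$. If $f_i\in\Ec_n$ is one of the
unit eigenvectors, its eigenvalue $\mu_i$ is therefore positive. The vectors
$v_i=\mu_i^{-1/2}Z_n^{-1/2}f_i$ form a $G$-orthonormal basis and satisfy
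$T^*Tv_i=\mu_i^{-1}Gv_i$. So $G$ is adapted.

If $GA=A^*G$ then $A-A^*$ is compact, and \eqref{symm} gives
$$\lambda_i\langle Av_k,v_i\rangle_G=q(Av_k,v_i)=q(v_k,Av_i)
=\lambda_k\langle Av_k,v_i\rangle_G.$$
This proves the second assertion.
\end{proof}

Jia and Ji go on to find $G$ with $G\Ac\cap\Ac^*=\{0\}$, by making two point
spectra disjoint \cite[Lemma 2.5]{JJ}. We need
$G\Ac\cap\Ac^*G=\mathbb{C}G$ instead. Here there is only one spectrum, and the
diagonal operators survive. We eliminate them by comparing two nearby inner
products.

\begin{theo}\label{transitive}
Let $\Hc$ be separable and let $\Ac\neq B(\Hc)$ be a transitive dual algebra.
The set of $G$ for which $\Ac$ is antisymmetric is a dense $G_\delta$ in
$\Gc(\Hc)$. In particular, $\Ac$ is similar to a hereditarily antisymmetric
algebra.
\end{theo}

\begin{proof}
Fix a trace class operator $\Omega$ with $\tr\Omega=0$. Call $A\in\Ac$ a {\it
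witness} for $G$ if
$$\|A\|\leq1,\qquad GA=A^*G,\qquad|\tr(A\Omega)|\geq1.$$
The set $F_\Omega$ of those $G$ which have a witness is closed, by weak*
compactness of the unit ball of $\Ac$. Let $\Omega$ range over a countable
dense subset of the trace class operators of trace zero. The union of the
$F_\Omega$ is then exactly the set of $G$ for which $\Ac$ is not antisymmetric.
So it suffices to show that each $F_\Omega$ has empty interior.

Suppose not, and choose an adapted $G$ in the interior, with basis $(v_i)$. Let
$E$ be the $G$-orthogonal projection onto $\Vc=\spn\{v_1,\ldots,v_n\}$, with
$n$ so large that $\|(I-E)\Omega\|_1<1/2$. No witness, for any inner product,
can act on $\Vc$ as a scalar $\alpha$. For then $|\alpha|\leq1$, and
$$|\tr(A\Omega)|=|\tr((A-\alpha I)(I-E)\Omega)|<1.$$

Let $\mathbf{U}\cong U(n)$ be the group of operators which are the identity on
$\ker E$ and act on $\Vc$ as unitaries for the inner product $q$. The spaces
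$\Vc$ and $\Dc\cap\ker E$ are $q$-orthogonal, so each $U\in\mathbf{U}$
preserves $\Dc$ and $q$. It follows that $G_U=(U^{-1})^*GU^{-1}\in\Gc(\Hc)$ is
adapted, with basis $(Uv_i)$. For $U$ near $I$ we have $G_U\in F_\Omega$.

Let $A$ be a witness for $G$. It is diagonal for $(v_i)$ and not scalar on
$\Vc$, so there are $q$-orthogonal vectors $u,w\in\Vc$ with $q(Au,w)\neq0$. For
distinct $i,k\leq n$, some element of $\mathbf{U}$ takes $v_i$ and $v_k$ to
multiples of $u$ and $w$. Hence the real analytic function
$U\mapsto q(AUv_i,Uv_k)$ is not identically zero on the connected group
$\mathbf{U}$, and its zero set is nowhere dense. We can therefore choose $U$ so
that $G_U\in F_\Omega$ and the matrix of $A|_\Vc$ in the basis
$(Uv_1,\ldots,Uv_n)$ has no zero off the diagonal.

Let $B$ be a witness for $G_U$. In this same basis $B|_\Vc$ is diagonal and not
scalar, so it does not commute with $A|_\Vc$. But for $i>n$ the vector
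$v_i=Uv_i$ is an eigenvector of both $A$ and $B$. Thus $AB-BA$ is a nonzero
finite rank operator in $\Ac$, contradicting Lemma \ref{closed}.
\end{proof}

So every separable counterexample to the transitive algebra problem is similar
to a hereditarily antisymmetric algebra with no triangular form. Such algebras
can be as far from commutative as possible. To show this we use the result of
\cite{O} that on a separable infinite dimensional Hilbert space $\Hc_0$ there
is a unital, strongly closed, transitive algebra $\Wc\neq B(\Hc_0)$. Being
convex and strongly closed, $\Wc$ is weak* closed.

\begin{coro}\label{universal}
There is a transitive hereditarily antisymmetric dual algebra on a separable
space which contains an algebra similar to $B(l^2)\otimes I$. It therefore
contains a weak* homeomorphic and isomorphic copy of every dual algebra acting
on a separable space.
\end{coro}

\begin{proof}
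Let $\Bc$ consist of the bounded operators on $l^2\otimes\Hc_0$ whose matrix
entries lie in $\Wc$. This is a proper dual algebra containing
$B(l^2)\otimes I$. Its invariant subspaces have the form $l^2\otimes\Fc$ with
$\Fc$ invariant for $\Wc$, so it is transitive. Apply Theorem \ref{transitive}.
\end{proof}

\section{Classification up to similarity}

\begin{defi}
An algebra on $\Ec$ has a {\it full corner} if, for some subspace
$\{0\}\neq\Fc\subsetneq\Ec$, it contains every projection with range $\Fc$.
\end{defi}

An algebra with a full corner cannot be antisymmetric for any equivalent inner
product. When there are only countably many invariant subspaces, we will show
that this is the only obstruction.

\begin{lemma}\label{test}
A dual algebra $\Ac$ with countably many invariant subspaces is hereditarily
antisymmetric if and only if
\begin{itemize}
\item[(a)] every transitive subquotient is antisymmetric, and
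\item[(b)] whenever $\Nc\subsetneq\Fc\subsetneq\Mc$ are invariant,
$\Ac_{\Mc/\Nc}$ does not contain the orthogonal projection onto $\Fc/\Nc$.
\end{itemize}
\end{lemma}

\begin{proof}
Necessity is clear. The hypotheses pass to subquotients, so for sufficiency we
only need to prove that $\Ac$ is antisymmetric. Let $\Cc$ be a maximal chain of
invariant subspaces. It is countable and closed under spans and intersections.
Its {\it atoms} are the orthogonal differences of adjacent members, and by
maximality the corresponding subquotients are transitive.

The atoms span $\Hc$. For suppose a unit vector $x$ is orthogonal to all of
them, and write $P_\Fc$ for the orthogonal projection onto $\Fc$. Given
$0<t<1$, let $\Fc_-$ be the span of those $\Fc\in\Cc$ with $\|P_\Fc x\|\leq t$,
and let $\Fc_+$ be the intersection of the others. These two subspaces are
equal or adjacent, so $\|P_{\Fc_-}x\|=\|P_{\Fc_+}x\|=t$. As $t$ is arbitrary,
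this contradicts countability. It follows that every initial segment of the
ordered set of atoms spans a member of $\Cc$.

Suppose $Q\in\Ac$ is a nontrivial orthogonal projection. It commutes with each
$P_\Fc$, so by (a) it restricts to $0$ or $I$ on each atom. Divide the atoms
into {\it runs}, the maximal intervals on which this value is constant. There
are at least two runs. If no two were adjacent, the ordered set of runs would
contain a copy of $\mathbb{Q}$, and $\Cc$ would be uncountable. So there are
two adjacent runs. They span $\Fc\ominus\Nc$ and $\Mc\ominus\Fc$ for some
$\Nc\subsetneq\Fc\subsetneq\Mc$ in $\Cc$, and $Q$ takes different values on
them. Then $Q$ or $I-Q$ induces the projection forbidden by (b).
\end{proof}

\begin{theo}\label{similarity}
Let $\Hc$ be separable and let $\Ac\subseteq B(\Hc)$ be a dual algebra with
countably many invariant subspaces. The following are equivalent:
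\begin{itemize}
\item[(i)] $\Ac$ is similar to a hereditarily antisymmetric algebra;
\item[(ii)] no subquotient of $\Ac$ has a full corner;
\item[(iii)] $G^{1/2}\Ac G^{-1/2}$ is hereditarily antisymmetric for all $G$
outside a meager subset of $\Gc(\Hc)$.
\end{itemize}
\end{theo}

\begin{proof}
A similarity induces similarities of the subquotients, so (i) implies (ii).
Baire's theorem shows that (iii) implies (i).

Assume (ii). For invariant $\Nc\subsetneq\Mc$ and $\Ec=\Mc\ominus\Nc$, the map
$G\mapsto G_{\Mc/\Nc}$ of \eqref{schur} is continuous from $\Gc(\Hc)$ to
$\Gc(\Ec)$. It is also open, because adding to $G$ a small compact self-adjoint
operator supported on $\Ec$ adds the same operator to $G_{\Mc/\Nc}$. So inverse
images of meager sets are meager. Lemma \ref{test} imposes countably many
conditions, each on a single subquotient $\Bc\subseteq B(\Ec)$. It is thus
enough to show that each of them fails only on a meager subset of $\Gc(\Ec)$.

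Condition (a) is trivial if $\dim\Ec=1$. Otherwise (ii) gives
$\Bc\neq B(\Ec)$, and Theorem \ref{transitive} applies.

For (b), write $\Ec=\Ec_1\oplus\Ec_2$ with $\Ec_1=\Fc\ominus\Nc$. The
projections with range $\Ec_1$ are the operators
$$P_C=\begin{bmatrix}I&C\\0&0\end{bmatrix},\qquad C\in B(\Ec_2,\Ec_1),$$
and the $G$-orthogonal one has $C=G_{11}^{-1}G_{12}$. The set
$\mathcal{X}=\{C:P_C\in\Bc\}$ is empty or a weak* closed affine subspace, and
(b) fails on the closed set of $G$ with $G_{11}^{-1}G_{12}\in\mathcal{X}$.
Suppose this set has an interior point. Varying $G_{12}$ by small compact
operators, with $G_{11}$ fixed, shows that $\mathcal{X}$ contains a translate
of the space of compact operators. That space is weak* dense, so
$\mathcal{X}=B(\Ec_2,\Ec_1)$ and $\Bc$ has a full corner. This contradicts
(ii).
\end{proof}

The natural conjecture, that (i) and (ii) are equivalent for all dual algebras,
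is false. In $M_3$ the span of $I$ and a rank one projection is commutative, so
it satisfies (ii), but it contains no cyclic matrix and fails (i) by Corollary
\ref{matrices}. The next example shows that countability cannot even be
replaced by the assumption that the invariant subspaces form a chain.

\begin{exam}
Partition $\mathbb{Q}$ into dense sets $D_0$ and $D_1$. Let $\Ac$ consist of
the operators in $\Uc_{\mathbb{Q}}$ whose diagonal is constant on each of them.
Since $\Tc_{\mathbb{Q}}\subseteq\Ac$, the invariant subspaces form a chain and
each subquotient acts on $l^2(Y)$ for an interval $Y$. A nontrivial orthogonal
projection in a subquotient is diagonal, so its range is some $l^2(Y\cap D_p)$.
A full corner would put $e_x\otimes e_y$ in $\Uc_Y$ for all $x\in Y\cap D_p$
and $y\in Y\setminus D_p$, which density rules out. So (ii) holds.

Now let $G$ be any positive invertible operator. Put
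$\Nc_x=l^2(\{y:y<x\})$, and let $w_x\in e_x+\Nc_x$ be $G$-orthogonal to
$\Nc_x$. Let $Q$ be the $G$-orthogonal projection onto
$\spn\{w_x:x\in D_1\}$. The $w_x$ are mutually $G$-orthogonal, and for an
initial segment $L$ each of them either lies in $l^2(L)$ or is $G$-orthogonal
to it. So $Q\in\Uc_{\mathbb{Q}}$. Its diagonal is the indicator function of
$D_1$, so $Q\in\Ac$. Thus no algebra similar to $\Ac$ is even antisymmetric.
\end{exam}

Finally, Theorems \ref{transitive} and \ref{similarity} both need separability.

\begin{exam}\label{nonsep}
Form $\Bc$ as in the proof of Corollary \ref{universal}, but on
$l^2(\Lambda)\otimes\Hc_0$ with $\Lambda$ uncountable. It is proper and
transitive, so by Lemma \ref{closed} it has no rank one operators and hence no
full corner. Given a positive invertible $G$, start with one point of
$\Lambda$ and repeatedly adjoin the countably many coordinates needed to
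support the image under $G$ of the coordinate subspace obtained so far. This
yields a nonempty countable $\Lambda_0$ such that
$l^2(\Lambda_0)\otimes\Hc_0$ is invariant for $G$. The orthogonal projection
onto this subspace is nontrivial, lies in $\Bc$, and commutes with $G$. So
$\Bc$ is not antisymmetric for $G$.
\end{exam}

\end{document}
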